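# Thermodynamic bounds on the Raman spectrum of Fermi polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact upper bounds on the ejection Raman spectrum of impurities in a three-dimensional Fermi gas with zero-range interactions, using only thermodynamic data. The first bound limits the weight in any frequency window, at any coupling, temperature, impurity concentration and nonzero transferred momentum. At low temperature and concentration it shows that the Raman peak carries a weight of at most $nC/(m^2E_P^2)$, where $n$ is the bath density, $C$ the contact and $E_P$ the polaron energy. The second bound constrains the line shape of a single impurity and is an equality for a dimer. We show that the $T$-matrix Raman spectrum of Hu and Liu violates the first bound. The cause is its treatment of the impurity concentration, so a better single-impurity theory cannot repair it. At $1/(k_Fa)=0.75$ we estimate that this error raises the peak by a factor of 1.9–2.6, comparable to the reported factor-of-two disagreement with experiment.

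## I. Introduction

An impurity moving through a Fermi sea forms a Fermi polaron, which ultracold atoms realize with a tunable interaction [1]. Much of what is known about it comes from ejection spectra, in which the impurity is transferred to a non-interacting state [2]. Ness *et al.* [3] did this with Raman beams and followed the polaron peak up to the polaron-molecule transition.

Hu and Liu [4] calculated the Raman spectrum at finite temperature and impurity concentration from the non-self-consistent $T$-matrix. Their result matches the data at weak coupling. It lies too high near resonance, and about twice too high at $1/(k_Fa)=0.75$. They tentatively attributed this to the $T$-matrix approximation and proposed turning to more accurate polaron theories.

Such theories have since advanced [5,6], but they give no rigorous error bars on the spectrum. Controlled Monte Carlo results exist for the ground-state energy and residue [7,8] and for finite-temperature thermodynamics [9]. The closest exact results on the spectrum are its normalization, its high-frequency contact tail [10,11], and the detailed balance between ejection and injection for one impurity [12,13]. None of these limits the weight of the peak.

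In this work we show that the equation of state does limit it. Bound I holds throughout the parameter range studied in Ref. [4] and makes no assumption about quasiparticles. Bound II controls the line shape in the single-impurity limit. To our knowledge both are new, as is their consequence $Z\le nC/(m^2E_P^2)$ for the residue. They also identify an error in the theory of Ref. [4] that is independent of the $T$-matrix approximation.

The tools are borrowed. Bound I uses the energy-entropy inequality for Gibbs states [14], in the spirit of the inequalities for condensates of Pitaevskii and Stringari [15]. The trial state behind Bound II is a thermal version of the Birman-Schwinger construction, which Griesemer and Linden applied to the polaron energy [16].

Section II defines the model and the spectrum. Section III derives the bounds and compares them with theory and experiment, and Sec. IV concludes. Appendix A gives a further single-impurity bound with small thermal corrections.

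## II. The model and its ejection spectrum

We set $\hbar=k_B=1$ and $\beta=1/T$. Bath fermions $c$ and fermionic impurities $d$ have the same dispersion $\epsilon_k=k^2/2m$, and $\xi_p=\epsilon_p-\mu$. We use the standard lattice regularization [11], with spacing $\ell$, volume $V$ and momenta in the first Brillouin zone:

$$
K=\sum_{\mathbf p}\xi_p c^\dagger_{\mathbf p}c_{\mathbf p}+\sum_{\mathbf k}(\epsilon_k-\mu_I)d^\dagger_{\mathbf k}d_{\mathbf k}+H_{\rm int},\qquad
H_{\rm int}=g\ell^3\sum_{\mathbf r}c^\dagger(\mathbf r) d^\dagger(\mathbf r) d(\mathbf r)c(\mathbf r). \tag{1}
$$

Here $c(\mathbf r)=V^{-1/2}\sum_{\mathbf p}e^{i\mathbf p\cdot\mathbf r}c_{\mathbf p}$, and similarly for $d$. With $\int_p\equiv\int d^3p/(2\pi)^3$, the bare coupling obeys

$$
\frac1g=\frac{m}{4\pi a}-\int_{p\in{\rm BZ}}\frac{m}{p^2}, \tag{2}
$$

so $g\to0^-$ as $\ell\to0$. The operator inequalities below are derived in this finite-dimensional model. We then take $V\to\infty$ and $\ell\to0$, assuming as usual that the spectrum and the thermodynamic functions converge.

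The densities are $n=k_F^3/6\pi^2$ and $n_{\rm imp}=xn$, and $\varepsilon_F=T_F=k_F^2/2m$. The pair field $\Delta(\mathbf r)=g\,d(\mathbf r)c(\mathbf r)$ defines the contact per impurity $C$ through

$$
\langle\Delta^\dagger\Delta\rangle=n_{\rm imp}C/m^2 . \tag{3}
$$

For one impurity with interaction free energy $F$, this gives $C=-4\pi m\,\partial F/\partial a^{-1}$ [10,11].

Let $|i\rangle,|f\rangle$ be eigenstates of $K$, and let $\rho_i$ be the Gibbs weights. The occupied spectral function and the normalized Raman spectrum at momentum transfer $\mathbf Q$ are

$$
P(\mathbf k,E)=\sum_{i,f}\rho_i|\langle f|d_{\mathbf k}|i\rangle|^2\delta(E-\mu_I-K_i+K_f),\qquad
I_Q(\omega)=\frac1{n_{\rm imp}}\int_kP(\mathbf k,\epsilon_{\mathbf k+\mathbf Q}-\omega). \tag{4}
$$

Thus $I_Q$ is the probability density of

$$
\omega=\Omega+\epsilon_Q+\mathbf k\cdot\mathbf Q/m,\qquad \Omega=\epsilon_k-E, \tag{5}
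$$

and the density of $\Omega$ is the radio-frequency spectrum $I_0$.

We take the state to be isotropic; otherwise $I_Q$ should be averaged over the direction of $\mathbf Q$. At fixed $\Omega$ and $k$, the last term of Eq. (5) is then uniform on $[-R,R]$, with $R=Qk/m$. This has two consequences for a frequency window of width $w$:

- (a) The probability of falling in the window is at most $w/2R$.
- (b) If the center of the window is a distance $D>w/2$ from $\Omega+\epsilon_Q$, the probability is at most $w/(2D+w)$. The maximum occurs at $R=D+w/2$.

As an example of what follows, consider one impurity in its polaron ground state $|\psi\rangle$. Let $c$ denote the bath field at the impurity position. Let $|0\rangle$ be the free Fermi sea with the impurity at rest, so that $Z=|\langle0|\psi\rangle|^2$. The Schrödinger equation gives $E_P\langle0|\psi\rangle=g\langle0|c^\dagger c|\psi\rangle$. Since $\|c|0\rangle\|^2=n$ and $\|gc|\psi\rangle\|^2=C/m^2$, the Cauchy-Schwarz inequality yields

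$$
Z\le Z_{\max}\equiv\frac{nC}{m^2E_P^2}=\frac{4}{3\pi}\frac{u'(v)}{u(v)^2}, \tag{6}
$$

where $v=1/(k_Fa)$ and $u=-E_P/\varepsilon_F$. The next section extends this bound to the Raman spectrum of a thermal gas.

## III. Results and discussions

### A. Ejection Raman spectroscopy at finite impurity concentration

Choose any momentum $\kappa>0$ and energy $\delta>0$. Let $\mathcal W$ be the fraction of impurities with $k<\kappa$, and define

$$
\nu_\kappa=\frac{\kappa^3}{6\pi^2},\qquad n_\delta=\int_{\xi_p\le\delta}1,\qquad Y_\delta=\int_{\xi_p>\delta}\frac1{\xi_p^2},
$$

$$
h=\frac{2\sqrt{CY_\delta}}{m}+\frac1{n_{\rm imp}}\int_{\xi_p>\delta}\frac{2T}{\xi_p}e^{-1-\xi_p/2T}. \tag{7}
$$

**Bound I.** *For every $a$, $T$, $x$ and $Q>0$, the weight $W$ of $I_Q$ in any window of width $w$ satisfies*

$$
W\le\mathcal W+(1-\mathcal W)\frac{mw}{2Q\kappa}, \tag{8}
$$

*where $\mathcal W$ obeys*

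$$
\mathcal W\left[-\mu_I+T\ln\frac{\mathcal Wn_{\rm imp}}{\nu_\kappa}\right]\le\frac{\sqrt C}{m}\left[\sqrt{n_\delta\mathcal W}+\sqrt{\nu_\kappa h}\right]. \tag{9}
$$

The left side of Eq. (9) is convex in $\mathcal W$ and vanishes at zero. The right side is concave and nonnegative. Equation (9) is therefore an upper bound on $\mathcal W$, with the temperature, densities, chemical potentials and contact as its only inputs.

Equation (8) follows from property (a), applied to impurities with $k\ge\kappa$. We derive Eq. (9) in three steps, writing $\|O\|_\rho=\langle O^\dagger O\rangle^{1/2}$.

*Step 1: a single mode.* Let $\alpha$ be $c_{\mathbf p}$ or $d_{\mathbf k}$, with free-particle energy $\eta=\xi_p$ or $\epsilon_k-\mu_I$ and occupation $n_\alpha$. Put $b_\alpha=-\langle\alpha^\dagger[\alpha,H_{\rm int}]\rangle$. The weights $\pi_{fi}=\rho_i|\langle f|\alpha|i\rangle|^2$ sum to $n_\alpha$ and satisfy

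$$
\sum\pi_{fi}(K_i-K_f)=\eta n_\alpha-b_\alpha,\qquad
\sum\pi_{fi}\,e^{\beta(K_i-K_f)}=\langle\alpha\alpha^\dagger\rangle\le1 .
$$

Jensen's inequality then gives the energy-entropy inequality

$$
b_\alpha\ge n_\alpha(\eta+T\ln n_\alpha). \tag{10}
$$

The commutators needed below are $[c(\mathbf r),H_{\rm int}]=d^\dagger\Delta$ and $[d(\mathbf r),H_{\rm int}]=-c^\dagger\Delta$.

*Step 2: fast bath atoms.* Let $n_>$ be the density of bath atoms with $\xi_p>\delta$. The minimum of $t(\xi/2+T\ln t)$ over $t\ge0$ is $-Te^{-1-\xi/2T}$. Equation (10) therefore implies

$$
n_{\mathbf p}\le\frac{2}{\xi_p}\left(b_{\mathbf p}+Te^{-1-\xi_p/2T}\right).
$$

Define $\tilde c(\mathbf r)=V^{-1/2}\sum_{\xi_p>\delta}e^{i\mathbf p\cdot\mathbf r}c_{\mathbf p}/\xi_p$. Its anticommutator with its adjoint is $Y_\delta$, so $\tilde c^\dagger\tilde c\le Y_\delta$. Translation invariance and Eq. (3) give

$$
\frac1V\sum_{\xi_p>\delta}\frac{b_{\mathbf p}}{\xi_p}=-\langle\tilde c^\dagger d^\dagger\Delta\rangle
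\le\|\tilde c\,d\|_\rho\|\Delta\|_\rho\le\frac{n_{\rm imp}\sqrt{CY_\delta}}{m}.
$$

Hence $n_>\le n_{\rm imp}h$.

*Step 3: slow impurities.* Let $d_\kappa(\mathbf r)$ contain the impurity modes with $k<\kappa$. Then $d_\kappa^\dagger d_\kappa\le\nu_\kappa$ and $\langle d_\kappa^\dagger d_\kappa\rangle=n_{\rm imp}\mathcal W$. Sum Eq. (10) over these modes, drop $\epsilon_k\ge0$, and use the convexity of $t\ln t$:

$$
n_{\rm imp}\mathcal W\left[-\mu_I+T\ln\frac{\mathcal Wn_{\rm imp}}{\nu_\kappa}\right]
\le\langle d_\kappa^\dagger c^\dagger\Delta\rangle\le\|c\,d_\kappa\|_\rho\frac{\sqrt{n_{\rm imp}C}}{m}. \tag{11}
$$

Split $c=c_<+c_>$ at $\xi_p=\delta$. From $c_<^\dagger c_<\le n_\delta$ we get $\|c_<d_\kappa\|_\rho^2\le n_\delta n_{\rm imp}\mathcal W$. Anticommuting the two fields gives $\|c_>d_\kappa\|_\rho^2=\|d_\kappa c_>\|_\rho^2\le\nu_\kappa n_>$. The triangle inequality and Step 2 turn Eq. (11) into Eq. (9). ∎

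We now specialize to a cold, dilute gas. At fixed $k_Fa$ and $Q$, let $x\to0$, $T\to0$ and $w\to0$ with $T\ln x\to0$. This covers both degenerate and classical impurities. The window can still contain the whole Doppler-broadened peak, whose width also vanishes.

Keep $\kappa$ and $\delta$ fixed at first. The last term of Eq. (8) and the thermal term in $h$ vanish. So does the logarithmic term in Eq. (9). Next let $\kappa\to0$, which removes $\nu_\kappa h$. Finally let $\delta\to0$, so that $n_\delta\to n$. The result is

$$
\limsup W\le\frac{nC}{m^2\mu_I^2}, \tag{12}
$$

with $C$ and $\mu_I<0$ at their limiting values. In a normal gas of polarons $\mu_I\to E_P$, so **the weight of the Raman peak cannot exceed $Z_{\max}$.**

### B. The line shape of a single impurity

For one impurity the whole equation of state $F(a)$ can be used. The Hamiltonian is $H=H_0+g\hat n$. Here $H_0$ is the free part, including $-\mu N$ for the bath, and $\hat n=c^\dagger c$ is the bath density at the impurity position. With $|i\rangle$ and $|f\rangle$ now eigenstates of $H$ and $H_0$,

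$$
I_0(\Omega)=\sum_{i,f}\rho_i|\langle f|i\rangle|^2\delta(\Omega-\Omega_{fi}),\qquad\Omega_{fi}=E_f-E_i .
$$

An overbar denotes the average over $I_0$. The Schrödinger equation gives

$$
|g|\langle f|\hat n|i\rangle=\Omega_{fi}\langle f|i\rangle,\qquad
\overline\Omega=|g|\langle\hat n\rangle=\frac{C}{m^2|g|}. \tag{13}
$$

**Bound II.** *Let $0<s<\Omega_0$ and $\gamma=\Omega_0-s$. Let $a'$ be any scattering length with*

$$
F(a')-F(a)\ge s+2T\ln(\Omega_0/\gamma). \tag{14}
$$

*Then the spectrum at scattering length $a$ obeys*

$$
\int\frac{I_0(\Omega)\,d\Omega}{|\Omega-\Omega_0|+\gamma}\le
S\equiv\frac1s\left[\frac{C}{4\pi ms}\left(\frac1a-\frac1{a'}\right)-1\right]. \tag{15}
$$

*For every $Q$, the weight of $I_Q$ in the window of width $w$ centered at $\epsilon_Q+\Omega_0$ is at most $(\gamma+w/2)S$.*

To derive this, we filter the equilibrium state in frequency and use it as a trial state at coupling $a'$. Put

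$$
\varphi(\Omega)=\frac{s}{|\Omega-\Omega_0|+\gamma},\qquad\chi=1+\varphi,\qquad
M=\sum_{i,f}\chi(\Omega_{fi})|f\rangle\langle f|i\rangle\langle i| .
$$

The function $\varphi$ is a positive mixture of the functions $e^{-\tau|\Omega-\Omega_0|}$, which are Fourier transforms of Lorentzians. Hence $\varphi(\Omega)=\int dt\,p(t)e^{i(\Omega-\Omega_0)t}$, with $p\ge0$ and $\int p\,dt=s/\gamma$. It follows that

$$
M=1+\int dt\,p(t)e^{-i\Omega_0t}e^{iH_0t}e^{-iHt},\qquad\|M\|\le\Omega_0/\gamma .
$$

Let $X=M\rho^{1/2}$, so that ${\rm Tr}\,X^\dagger X=\overline{\chi^2}\ge1$. The density matrices $\sigma=XX^\dagger/\overline{\chi^2}$ and $\tilde\sigma=X^\dagger X/\overline{\chi^2}$ have the same entropy. Moreover $\tilde\sigma\le(\Omega_0/\gamma)^2\rho$. Since the logarithm is operator monotone, the relative entropy of $\tilde\sigma$ with respect to $\rho$ is at most $2\ln(\Omega_0/\gamma)$.

Apply the Gibbs variational principle to $\sigma$ and $H'=H_0+g'\hat n$, and subtract the free energy of $\tilde\sigma$ under $H$. The entropies cancel, leaving

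$$
{\rm Tr}\,\sigma H'-{\rm Tr}\,\tilde\sigma H\ge F(a')-F(a)-2T\ln(\Omega_0/\gamma)\ge s .
$$

Multiplying by $\overline{\chi^2}$ gives

$$
s\,\overline{\chi^2}\le\overline{\Omega\chi^2}-|g'|\,{\rm Tr}(X^\dagger\hat nX). \tag{16}
$$

The Cauchy-Schwarz inequality and Eq. (13) bound the last trace from below:

$$
{\rm Tr}(X^\dagger\hat nX)\ge\frac{|{\rm Tr}(\rho^{1/2}\hat nX)|^2}{\langle\hat n\rangle}
=\frac{(\overline{\Omega\chi})^2}{|g|\,\overline\Omega}\ge\frac{\overline\Omega+2\overline{\Omega\varphi}}{|g|}.
$$

Equation (16) then becomes

$$
\overline{s\chi^2-\Omega\varphi^2}\le\left(1-\frac{g'}g\right)\left(\overline\Omega+2\overline{\Omega\varphi}\right). \tag{17}
$$

By Eq. (2), $1-g'/g=|g'|(m/4\pi)(1/a-1/a')$. This is positive, because $F$ decreases with $1/a$. We also have $\Omega\varphi\le s\Omega_0/\gamma$. As $\ell\to0$, $g'\to0$ and $g'/g\to1$, so the right side of Eq. (17) is at most $C(1/a-1/a')/4\pi m$ in the limit.

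On the left side, $(\Omega-s)\varphi\le s$ implies

$$
s\chi^2-\Omega\varphi^2=s+\varphi\,[2s-(\Omega-s)\varphi]\ge s(1+\varphi).
$$

This proves Eq. (15). For the window, set $D=|\Omega-\Omega_0|$. The function $(\gamma+w/2)/(D+\gamma)$ is at least $1$ for $D\le w/2$ and at least $w/(2D+w)$ otherwise. Property (b) completes the derivation. ∎

At $T=0$ we may choose $\Omega_0=|F(a)|$ and $\gamma=|F(a')|$, where $F$ is now the ground-state energy shift. Three consequences follow.

*Equality for a dimer.* In vacuum, $C=8\pi/a$ and $I_0=(2/\pi)\sqrt{\varepsilon_B(\Omega-\varepsilon_B)}/\Omega^2$ above $\varepsilon_B=1/ma^2$. Both sides of Eq. (15) equal $ma^2/(1+a/a')^2$ for every $a'>a$. The bound is therefore attained in the molecular limit.

*The polaron peak.* As $a'\to0^-$, $\gamma\simeq4\pi|a'|n/m$ and $\gamma S\to Z_{\max}$. Thus Eq. (12) also holds when $x\to0$ is taken before $T\to0$, including at $Q=0$.

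*The red wing.* At $T=0$ we have $\Omega\ge\Omega_0$. A uniform density on $[-R,R]$ is at most $1/2D$ at distance $D$ from its center. Hence $I_Q(\epsilon_Q+s)\le S/2$ pointwise, for every $Q$.

### C. Comparison with the $T$-matrix theory and the experiment

Hu and Liu [4] evaluate Eq. (4) with

$$
P(\mathbf k,E)\to A_1(\mathbf k,E)\,f(E-\mu_I), \tag{18}
$$

where $f$ is the Fermi function and $\mu_I$ is fixed by the impurity density. This would be exact with the spectral function at the actual concentration. However, $A_1$ is the spectral function of a *single* impurity.

Consider $T=0$ and any $A_1$, approximate or exact, with the usual polaron threshold. By this we mean a pole $Z\delta(E-E_P-k^2/2m^*)$ with $Z>0$, and a remainder whose momentum-integrated weight below $E_P+\zeta$ is $o(\zeta^{3/2})$. With $k_*^2=2m^*(\mu_I-E_P)$, the number equation reads

$$
n_{\rm imp}=Zk_*^3/6\pi^2+o(k_*^3). \tag{19}
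$$

As $x\to0$, the pole therefore supplies the entire normalized spectrum, within a window of width $O(x^{1/3})$. So Eq. (18) gives $W\to1$, whereas Eq. (12) requires $W\le Z_{\max}$. **The prescription (18) violates Bound I whenever $Z_{\max}<1$, however accurately $A_1$ is computed.**

The mechanism is easiest to see at $T>0$. The exact single-impurity $P$ is proportional to $e^{-\beta E}A_1$ [12,13], and

$$
f(E-\mu_I)=e^{-\beta(E-\mu_I)}\,[1-f(E-\mu_I)] .
$$

Equation (18) is thus the correct dilute result multiplied by $1-f(E-\mu_I)$. This factor exponentially removes the weight at $E<\mu_I$, where the incoherent continuum and the contact tail lie. Normalization then hands the lost weight to the peak. The phenomenological model of Ref. [3] avoids this, because it applies occupation factors to the initial quasiparticle energies.

To estimate the size of the error we need $u(v)$. Chevy's variational equation [17], with momenta in units of $k_F$ and $y^2=u/2$, is

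$$
u=\frac23\left\langle\frac1{J(q)-\pi v/2}\right\rangle_{q<1},\qquad
J(q)=1+\int_1^\infty dk\left[1-\left\langle\frac{k^2}{k^2-\mathbf k\cdot\mathbf q+y^2}\right\rangle_{\hat{\mathbf k}}\right].
$$

The angular average is a series in $q^2$ with positive terms. Keeping the first two and applying Jensen's inequality gives a lower bound on the exact $u$, namely the solution of

$$
\frac{\pi v}2=1+\left(y-\frac3{40y}\right)\arctan y-\frac{5+3y^2}{40(1+y^2)^2}-\frac{2}{3u}. \tag{20}
$$

At unitarity this gives $u=0.60$, close to the Monte Carlo value $0.616$ [8]. Inserting Eq. (20) in Eq. (6) gives $Z_{\max}\approx0.80$ there, while the variational residue is $0.78$ [18].

The bound is nearly saturated for a simple reason. In Chevy's theory $E_P=n\langle\Gamma\rangle$ and $C=m^2Zn\langle\Gamma^2\rangle$, where $\Gamma\propto1/(J-\pi v/2)$ is the vertex function averaged over the Fermi sea. Hence $Z/Z_{\max}=\langle\Gamma\rangle^2/\langle\Gamma^2\rangle$, which is about $0.98$ even at $v=0.75$.

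We next estimate the peak height in the quasiparticle picture. For degenerate impurities the true peak has weight $Z$. Equation (18) gives it unit weight and, by Eq. (19), a width too large by $Z^{-1/3}$. Its height is therefore too large by $Z^{-2/3}$. For classical impurities at low temperature the widths agree and the factor is $Z^{-1}$. The experiment lies between these regimes. The table lists the estimates from Eq. (20), with $Z\approx Z_{\max}$.

| $1/(k_Fa)$ | $u$ | $Z_{\max}$ | Estimated excess in peak height | Comparison reported in Ref. [4] |
|---|---|---|---|---|
| $-0.66$ | 0.33 | 0.92 | about 1.1 | good agreement |
| $-0.06$ | 0.56 | 0.82 | 1.1–1.2 | theory too high |
| $0.75$ | 1.70 | 0.39 | 1.9–2.6 | theory about twice the data |

The small value at $v=0.75$ does not depend on Eq. (20) being accurate. The exact $u$ is convex in $v$, so $u'(0.75)\le[u(0.9)-u(0.75)]/0.15$. The molecular expansion $u\simeq2v^2+1-1.18/\pi v$, which is accurate down to the transition [18], gives $u(0.9)\approx2.20$. Together with the variational bound $u(0.75)\gtrsim1.70$, this yields $Z_{\max}\lesssim0.5$.

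The excess factors are estimates and not a fit. They omit the background under the peak, thermal molecules and the trap. Even so, they reproduce the sign of the disagreement, its growth with coupling, and its size at strong coupling.

## IV. Conclusions and outlooks

We have shown that thermodynamic data bound the Raman spectrum of Fermi polarons at arbitrary coupling, temperature and concentration. In a cold, dilute gas the peak weight is at most $nC/(m^2E_P^2)$. For a single impurity, a second bound constrains the line shape and is attained by a dimer. The finite-concentration prescription of Ref. [4] violates the first bound. Weight-conserving treatments of the concentration are therefore needed before its strong-coupling disagreement can be blamed on the $T$-matrix.

The bounds are one-sided and do not determine the spectrum. Bound I is valid at the experimental values $x=0.23$ and $T=0.2T_F$, but its constants are too crude to be restrictive there. Sharpening them and finding matching lower bounds remain open. A direct test is possible at lower temperature and concentration, since one Raman spectrum provides the peak weight, the peak position and the contact.

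## Appendix A: A bound with small thermal corrections

For one impurity at any temperature and coupling,

$$
\int d\Omega\,\Omega^2e^{-(\Omega+F)/2T}I_0(\Omega)\le\frac1{m^2}\sqrt{n^2+n_T^2}\,\sqrt{C^2+4\pi mT\frac{\partial C}{\partial a^{-1}}}, \tag{A1}
$$

where

$$
n_T^2=\int_p\int_{p'}\frac{e^{-|\mathbf p-\mathbf p'|^2/8mT}}{4\cosh(\xi_p/2T)\cosh(\xi_{p'}/2T)} .
$$

To prove this, use Eq. (13) to write

$$
\overline{\Omega^2e^{-\beta\Omega/2}}=g^2\,\frac{{\rm Tr}\left[(c\,e^{-\beta H_0/2}c^\dagger)(c\,e^{-\beta H/2}c^\dagger)\right]}{{\rm Tr}\,e^{-\beta H}} .
$$

The Cauchy-Schwarz inequality bounds this by $e^{\beta F/2}g^2\sqrt{G_0G}$. Here $G_0$ and $G$ are the imaginary-time correlators $\langle\hat n(\beta/2)\hat n\rangle$ for $H_0$ and $H$.

Wick's theorem gives $G_0=n^2+n_T^2$. The Gaussian in $n_T^2$ is the thermal average of the recoil factor $e^{-\beta(\epsilon_{\mathbf k+\mathbf p-\mathbf p'}-\epsilon_{\mathbf k})/2}$.

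The correlator $\langle\hat n(\tau)\hat n\rangle$ is convex and symmetric about $\beta/2$. Its midpoint value is thus at most its time average, so $G\le\langle\hat n\rangle^2-T\partial_g^2F$. Since $g<0$,

$$
-g^4\partial_g^2F=-\partial^2_{1/g}F+2g^3\langle\hat n\rangle\le\frac{4\pi}{m^3}\frac{\partial C}{\partial a^{-1}} .
$$

Combining these results with $g^2\langle\hat n\rangle=C/m^2$ gives Eq. (A1). ∎

A narrow peak of weight $Z$ at $\Omega\simeq|F|$ contributes about $ZF^2$ to the left side, so Eq. (A1) is a thermal counterpart of Eq. (6). At low temperature $n_T^2\simeq(9\pi^2/4)(T/T_F)^3n^2$. For orientation, take $T=0.2T_F$, $v=0.75$ and the zero-temperature derivatives $u'\approx2.7$ and $u''\approx4$ from Eq. (20). The right side of Eq. (A1) then exceeds $nC/m^2$ by only about 15%.
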